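# Settled elements and periodic critical points: a proof by Vieta's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ejder proved that if the two critical points of a quadratic rational map over a number field lie on one cycle and satisfy a parity condition, then its arboreal Galois groups contain no settled elements. We give a one-page proof, valid over every field of characteristic not 2. By Vieta's formula a certain product of preimages lies in the ground field, whereas a power of any settled element would change its sign. We also give short proofs of Ejder's two companion theorems, on odometers and on fields of constants, and extend the second to all quadratic maps whose critical points are rational and periodic.

## 1. Introduction

Let $K$ be a field of characteristic not 2, with absolute Galois group $G_K$. A map $f\in K(x)$ of degree 2 has two critical points $c,c'$. Its postcritical set is $P=\{f^n(c),f^n(c'):n\ge1\}$. For $a\in\mathbb P^1(K)\setminus P$, the fibre $f^{-n}(a)$ has $2^n$ points. These fibres are the levels of a rooted binary tree on which $G_K$ acts. The image of $G_K$ is the *arboreal Galois group* of $(f,a)$.

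A cycle of $\sigma\in G_K$ on some level is *stable* if, on every higher level, the vertices above it form a single cycle of $\sigma$. Following Boston and Jones [BJ], $\sigma$ is *settled* if the proportion of vertices of level $n$ lying in stable cycles tends to 1. It is an *odometer* if it is transitive on every level.

Let $f\in k(x)$ and let $t$ be transcendental over $k$. The arboreal Galois groups of $(f,t)$ over $k(t)$ and $\bar k(t)$ are the *arithmetic* and *geometric iterated monodromy groups* of $f$. The *field of constants* of $f$ is $\bar k\cap\bigcup_n k(f^{-n}(t))$.

We consider the following hypothesis.

> $(*)$ The set $P$ is a single cycle of length $r$ containing both critical points. We write $c'=f^d(c)$ with $0<d<r$, and put $m=r/\gcd(r,d)$.

Under $(*)$, every point of $P$ has exact period $m$ under $f^d$. The main theorem is the following.

**Theorem A.** *Assume $(*)$ with $m$ odd, and let $a\in\mathbb P^1(K)\setminus P$. Then no element of $G_K$ has a stable cycle on the tree of preimages of $a$. In particular, the arboreal Galois group of $(f,a)$ contains no settled element.*

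Since $K$ is arbitrary, this includes both iterated monodromy groups. In the two companion theorems, $k$ is a perfect field of characteristic not 2 and $f\in k(x)$ has degree 2.

**Theorem B.** *Assume $(*)$. The geometric iterated monodromy group of $f$ contains an odometer if and only if $m$ is even.*

**Theorem C.** *Suppose that both critical points of $f$ are $k$-rational and periodic, not necessarily on the same cycle. Then the field of constants of $f$ is contained in $k(\mu_{2^\infty})$.*

### Previous results

For number fields, Theorem A is due to Ejder [E, Theorem 1.1 and its proof]. In her notation $c=p_r$, $c'=p_{s-1}$ and $d=s-1$. She assumes that either $r$ is odd, or $r$ is even, $s$ is odd and $r/\gcd(r,s-1)$ is odd. Together these cases say exactly that $m$ is odd.

To my knowledge, hers is the only proof in the literature. It has four stages [E, §§4–5].

1. Pink's description of inertia generators [Pi] and an inductive simultaneous conjugacy argument identify the geometric iterated monodromy group with a recursively defined group.
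2. A computation with the signs of the generators shows that this group has no odometer.
3. The same is deduced for its normalizer, and so for the arithmetic iterated monodromy group.
4. Self-similarity excludes stable cycles, and specialization transfers the conclusion to $(f,a)$.

For number fields, Theorem B is [E, Theorem 1.2]. Theorem C was proved by Pink for polynomials [Pi, §2.8]. Ejder proved it over number fields under $(*)$ with $d=1$ and her standing assumption $r\ge3$ [E, Theorem 1.3]. Her proof uses stage 1 and a further analysis of normal subgroups and the abelianization [E, §§6–7].

### What is new

The main contribution is the proof of Theorem A in §2. It uses only Vieta's formula for the product of the roots of a polynomial and the Galois action on those roots. It needs no monodromy groups, inertia generators, wreath recursions, discriminant formulas or specialization, and it quotes no result from the literature. It applies directly over finite fields and gives an exponential lower bound for the number of cycles (Corollary D).

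The proofs of Theorems B and C also avoid determining any group. Theorem C removes the restriction $d=1$ and allows two different critical cycles.

### Sources of the ideas

Passing to a power of $\sigma$ that fixes a vertex is also a step in [E, §5]. Hamblen and Jones [HJ, Theorem 2.1] apply Vieta's formula to products over half a fibre in order to construct roots of unity. Here such products replace the usual square roots of discriminants [JM] and Pink's sign criterion for odometers [Pi, Proposition 1.6.2]. The additional observation is that their squares telescope along the critical cycle, constants included. In §4 we use the overlap of $P$ with its image under the deck involution of $f$. Peng [Pe, §3] uses this overlap to study branching when neither critical point is periodic.

## 2. Proof of Theorem A

Put $g=f^d$, so that $g(c)=c'$ and $c$ has exact period $m$ under $g$.

**Step 1. Normalization.** If an element of $G_K$ exchanged $c$ and $c'$, then $g(c')=c$, and so $m=2$. Hence both critical points are $K$-rational, and after conjugating over $K$ we may assume $c=0$ and $c'=\infty$. Then $f$ is a Möbius transformation composed with $x^2$, so
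$$f(-x)=f(x),\qquad g(0)=\infty,\qquad g^m(0)=0 .$$

Suppose that a vertex $b$ lies in a stable cycle of length $\ell$ of some $\sigma\in G_K$. Then $\tau=\sigma^\ell$ fixes $b$ and permutes each fibre $f^{-n}(b)$ in a single cycle. Since $a\notin P$, these fibres avoid $P$, and in particular they avoid $0$ and $\infty$.

For $n\ge1$ the fibre $f^{-n}(b)$ consists of $2^{n-1}$ pairs $\{x,-x\}$. Let $y_n\neq0$ be the product of one element from each pair. It is well defined up to sign, and
$$y_n^2=\prod_{x\in f^{-n}(b)}x\qquad\text{for }n\ge2. \tag{1}$$
Put
$$y=y_2\,y_{2+d}\,y_{2+2d}\cdots y_{2+(m-1)d}.$$
We show that $\tau y=-y$ and that $y\in K$, which is a contradiction.

**Step 2. $\tau y=-y$.** Let $x\in f^{-n}(b)$ and $h=2^{n-1}$. By transitivity, $-x=\tau^ix$ for some $0<i<2h$. Then $\tau^{2i}x=x$, which forces $i=h$. Therefore
$$y_n=\pm\,x\cdot\tau x\cdots\tau^{h-1}x,\qquad\text{and so}\qquad \frac{\tau y_n}{y_n}=\frac{\tau^hx}{x}=-1 .$$
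Since $m$ is odd, $\tau y=-y$.

**Step 3. $y\in K$.** In homogeneous coordinates $x=X/Y$, write $g$ as a pair $G$ of coprime forms of degree $2^d$ over $K$. Since $g(0)=\infty$, we can scale $G$ so that $G(0,1)=(1,0)$. Put $v_j=G^j(0,1)$. Since $g^m(0)=0$, we have $v_m=\lambda v_0$ for some $\lambda\in K^\times$.

Let $H$ be the quartic form $\prod_{z\in f^{-2}(b)}(X-zY)$. The form $H\circ G^j$ has degree $2^{2+jd}$, and its zeros are the $2^{2+jd}$ points of $f^{-(2+jd)}(b)$. By (1) and Vieta's formula,
$$y_{2+jd}^2=\frac{H(G^j(0,1))}{H(G^j(1,0))}=\frac{H(v_j)}{H(v_{j+1})}.$$
Multiplying over $j=0,\dots,m-1$ gives
$$y^2=\frac{H(v_0)}{H(v_m)}=\lambda^{-4}.$$
Hence $y=\pm\lambda^{-2}\in K$. $\qquad\blacksquare$

### An example and a corollary

The map $1/(x-1)^2$ has critical cycle $1\mapsto\infty\mapsto0\mapsto1$, so $d=1$ and $m=3$. Its normalized form is $x^{-2}-1$. Here Step 3 reads
$$y_2^2\,y_3^2\,y_4^2=\frac{b+1}{b}\cdot(-b)\cdot\frac{-1}{b+1}=1 .$$

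The proof inspects only finitely many levels above $b$, so it gives a quantitative statement.

**Corollary D.** *Under the hypotheses of Theorem A, put $L=2+(m-1)d$. Every $\sigma\in G_K$ has at least $2^{\lfloor n/L\rfloor}$ cycles on $f^{-n}(a)$.*

*Proof.* Passing from a vertex to one of its preimages multiplies the length of its $\sigma$-cycle by 1 or 2. Suppose the length doubled $L$ times in a row, starting from a vertex $b$ in a cycle of length $\ell$. Then $\tau=\sigma^\ell$ would be transitive on $f^{-i}(b)$ for all $i\le L$. This is all that Steps 2 and 3 use, so it is impossible. Hence every cycle on level $n$ has length at most $2^{n-\lfloor n/L\rfloor}$. $\blacksquare$

For instance, let $f=1/(x-1)^2$, let $q$ be any odd prime power, and let $a\in\mathbb F_q\setminus\{0,1\}$. Then Frobenius is not settled, and the numerator of $f^n(x)-a$ has at least $2^{\lfloor n/4\rfloor}$ irreducible factors over $\mathbb F_q$. This recovers Ejder's negative answer [E, §5] to a question of Jones and Levy [JL], without lifting to characteristic zero or imposing a ramification hypothesis.

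## 3. Proof of Theorem B

Take $K=\bar k(t)$ and $a=t$. Every cycle of an odometer is stable, so by Theorem A there is no odometer when $m$ is odd.

Let $m$ be even, and conjugate over $\bar k$ so that $c=0$ and $c'=\infty$. Choose every second point from each cycle of $f^d$ on $P$. This gives a set $Q\subset P$ that contains exactly one of $p$ and $f^d(p)$ for each $p\in P$. The formula
$$\chi(w)=(-1)^{\sum_{q\in Q}\operatorname{ord}_q w}$$
defines a character of $K^\times/K^{\times2}$. By Kummer theory there is $\tau\in G_K$ with $\tau\sqrt w=\chi(w)\sqrt w$ for all $w\in K^\times$.

For $n\ge1$ define $y_n$ as in §2, with $b=t$. Write $f^n$ as a pair $(U,V)$ of coprime forms over $\bar k$. By Vieta's formula,
$$y_n^2=\pm\frac{U(0,1)-tV(0,1)}{U(1,0)-tV(1,0)} .$$
This function of $t$ has divisor $[f^n(0)]-[f^n(\infty)]$. Since $f^n(\infty)=f^d(f^n(0))$, exactly one of these two points is in $Q$. Thus $\tau y_n=-y_n$ for all $n\ge1$.

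We show by induction that $\tau$ is transitive on every level. Level 0 is trivial. Assume transitivity on level $n-1$, and let $O$ be a cycle on level $n$. Then $O$ meets every pair $\{x,-x\}$. If it met each pair only once, $\tau$ would fix $y_n=\pm\prod_{x\in O}x$, which is false. So the cycles $O$ and $-O$ meet, and hence coincide. Therefore $O$ is the whole level. $\blacksquare$

## 4. Proof of Theorem C

For a finite Galois extension $A/k(x)$, write $\bar A=A\bar k$, and call $A$ *regular* if $A\cap\bar k=k$. We use two standard facts.

**(a)** We have $[\bar A:\bar k(x)]\le[A:k(x)]$, with equality if and only if $A$ is regular. In that case restriction gives $\operatorname{Gal}(\bar A/A)\cong\operatorname{Gal}(\bar k/k)$.

**(b)** A Galois extension of $\bar k(x)$ of degree $N$ prime to the characteristic, unramified outside $0$ and $\infty$, equals $\bar k(x^{1/N})$. Indeed, Riemann–Hurwitz forces the cover to have genus 0 and just one point above each of $0$ and $\infty$, so $x$ is the $N$th power of a coordinate on it.

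Conjugate over $k$ so that the critical points are $0$ and $\infty$. Then $f(-x)=f(x)$. Since $P$ is a union of cycles, $f$ is injective on $P$, and therefore
$$P\cap(-P)=\{0,\infty\}. \tag{2}$$

Replace $k$ by $k(\mu_{2^\infty})$. For $u$ transcendental over $k$, put $E_n(u)=k(f^{-n}(u))$. This is a Galois extension of $k(u)$, unramified outside $P$. Its degree is a power of 2, because its Galois group acts faithfully on a finite rooted binary tree. It suffices to show that $E_n(u)$ is regular for every $n$, a statement that does not depend on $u$. We use induction on $n$, the case $n=0$ being trivial.

Write $f^{-1}(t)=\{x,-x\}$, and put $A=E_n(x)$ and $B=E_n(-x)$. Then $E_{n+1}(t)=AB$, and $A$ and $B$ are regular by induction. As extensions of $k(x)$, the field $A$ is unramified outside $P$ and the field $B$ is unramified outside $-P$. By (2) and (b),
$$\bar A\cap\bar B=\bar k(\xi),\qquad \xi^N=x,$$
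where $N$ is a power of 2.

We descend this intersection to $k$. The group $\operatorname{Gal}(\bar A/A)\cong\operatorname{Gal}(\bar k/k)$ acts on $\xi$ through a continuous character with values in $\mu_N\subset k$. By Kummer theory, it acts through the inverse character on some $\delta\in\bar k^\times$ with $\gamma=\delta^N\in k$. Hence $\eta=\delta\xi$ lies in $A$, and $\eta^N=\gamma x$.

There is a $k$-isomorphism $A\to B$ sending $x$ to $-x$, so $B$ contains an $N$th root of $-\gamma x$. That root is $\eta$ times an element of $\mu_{2N}\subset k$. Thus $\eta\in A\cap B$, and so $[A\cap B:k(x)]\ge N$. It follows that
$$[AB:k(x)]=\frac{[A:k(x)]\,[B:k(x)]}{[A\cap B:k(x)]}\le\frac{[\bar A:\bar k(x)]\,[\bar B:\bar k(x)]}{N}=[\bar A\bar B:\bar k(x)].$$
By (a), $AB$ is regular. $\blacksquare$

**Remark 1.** Under $(*)$ with $m\neq2$, the critical points are automatically rational, by Step 1 of §2. So Theorem C contains [E, Theorem 1.3], where $m=r\ge3$.

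When $r=2$, rationality must be assumed. The map $-(x^2+3)/(2x)$ over $\mathbb Q$ exchanges its critical points $\pm\sqrt3$. The preimages $x_1,x_2$ of $t$ satisfy $x_1x_2=3$, so $x_2^2-3=-3(x_1^2-3)/x_1^2$. The field generated by the second level contains both $\sqrt{x_i^2-3}$. It therefore contains $\sqrt{-3}$, which is not in $\mathbb Q(\mu_{2^\infty})$.

**Remark 2.** Hamblen and Jones [HJ, Corollary 2.4] show that if a quadratic map in characteristic not 2 has rational periodic critical points, then the field generated by any infinite backward orbit contains $\mu_{2^\infty}$. Hence the field of constants in Theorem C is exactly $k(\mu_{2^\infty})$.

## References

Section and theorem numbers refer to the arXiv versions.

[BJ] N. Boston and R. Jones, *The image of an arboreal Galois representation*, Pure Appl. Math. Q. 5 (2009), 213–225.

[E] Ö. Ejder, *Galois theory of quadratic rational functions with periodic critical points*, J. Number Theory 280 (2026), 212–245. arXiv:2401.14862.

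[HJ] S. Hamblen and R. Jones, *Roots of unity and higher ramification in iterated extensions*, Proc. Amer. Math. Soc. 152 (2024). arXiv:2211.02087.

[JL] R. Jones and A. Levy, *Eventually stable rational functions*, Int. J. Number Theory 13 (2017). arXiv:1603.00673.

[JM] R. Jones and M. Manes, *Galois theory of quadratic rational functions*, Comment. Math. Helv. 89 (2014), 173–213.

[Pe] W. Peng, *Sections and constant fields of postcritically finite rational maps*, arXiv:2611.33780 (2026). Also titled *Section indices and constant fields in iterated monodromy*.

[Pi] R. Pink, *Profinite iterated monodromy groups arising from quadratic polynomials*, arXiv:1307.5678 (2013).
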